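\documentclass[twoside]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{Theorem}{\indent \sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\indent \sc Lemma}
\newtheorem{Corollary}[Theorem]{\indent \sc Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{\indent \sc Remark}
\newtheorem{Example}[Theorem]{\indent \sc Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Strongly Cohen--Macaulay ideals and their powers]
{Strongly Cohen--Macaulay ideals \\ of higher second analytic deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

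\thanks{2020 {\it Mathematics Subject Classification}. Primary 13H10; Secondary 13A30, 13C40, 13D02, 13D45.}

\begin{abstract}
Corso and Polini showed that, for ideals of second analytic deviation one in a Gorenstein ring, the depths of the first powers detect strong Cohen--Macaulayness. We extend their theorem to higher second analytic deviation and to Cohen--Macaulay rings. We also show that about half of the depth inequalities, and all of them if the analytic spread is maximal, can be replaced by the vanishing of one Ext module per power.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local Cohen--Macaulay ring of dimension $d$ and let $I$ be an ideal of grade $g$ with $n$ minimal generators. Following C. Huneke \cite{Hscm}, one calls $I$ {\it strongly Cohen--Macaulay} when every non-zero homology module of the Koszul complex on these generators is Cohen--Macaulay. In a Gorenstein ring, licci ideals have this property \cite{Hlkhi}, and so do Cohen--Macaulay ideals with $n\leq g+2$ \cite{AH}.

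The property is most effective together with the condition $G_s$, which asks that $\mu(I_\p)\leq \dim R_\p$ for all $\p\in V(I)$ of height less than $s$. The approximation complexes of \cite{HSV} then transfer information from the Koszul homology to the powers of $I$, and give
\begin{equation}\label{depth}
\depth R/I^j\geq \dim R/I-j+1
\end{equation}
for $1\leq j\leq s-g+1$ (see \cite[2.10]{U}). Converses are known when $R$ is Gorenstein. B. Ulrich \cite{U} treated ideals satisfying $G_s$ for all $s$. A. Corso and C. Polini \cite[2.4]{CP} treated ideals with $G_\ell$ whose {\it second analytic deviation} $n-\ell$ is one, where $\ell\geq g+1$ is the analytic spread: such an ideal is strongly Cohen--Macaulay if and only if (\ref{depth}) holds for $1\leq j\leq \ell-g$. They also showed that this statement is false for $n=\ell+2$.

Two other lines of work are related to this question. M. Chardin, D. Eisenbud and B. Ulrich \cite[4.1]{CEU} replaced (\ref{depth}) by its consequence
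\begin{equation}\label{ext}
\Ext^{g+j}_R(R/I^j,R)=0,
\end{equation}
and obtained residual intersections that are $S_2$ rather than Cohen--Macaulay. Condition (\ref{ext}) has also been used to prove cancellation theorems \cite{CP2} and the linear type property \cite[2.12]{Co}. On the other hand, the criteria for strong Cohen--Macaulayness in \cite{HVV,MRS} assume depth bounds on the Koszul homology itself. We know of no earlier criterion in terms of powers that goes past $n=\ell+1$, or that rests on (\ref{ext}) alone.

Here we improve the theorem of Corso and Polini in three ways (see Theorem~\ref{main} and Corollary~\ref{gor}). First, in their setting (\ref{depth}) is needed only for $j\leq\lceil (n-g)/2\rceil$, and (\ref{ext}) suffices for the remaining $j\leq \ell-g$. If $\ell=d$, then (\ref{ext}) suffices for all $j\leq\ell-g$. Second, we characterize strong Cohen--Macaulayness for every second analytic deviation up to $\ell-g+2$, and for every second analytic deviation if $\ell=d$ (see Theorem~\ref{Gd}). For $n=\ell+2$ and $n=\ell+3$ the only new requirements are that $I^{\ell-g+1}$ satisfy (\ref{ext}) and agree with the corresponding symmetric power. Third, $R$ can be any Cohen--Macaulay local ring with a canonical module, provided the conditions are imposed on that module as well.

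These results come from a criterion valid for all ideals (see Theorem~\ref{criterion}), and the proofs use no residual intersections. We close with examples showing that the range in this criterion is sharp, that the statement for $n\leq \ell+3$ fails for $n=\ell+4$, and that the canonical module cannot be ignored.

\section{The main result}

Our plan is to replace $R/I^j$ by a complex that behaves well for every ideal, to prove the theorem for this complex, and then to return to the powers. We begin with the notation.

Throughout, $(R,\m)$ is a local Cohen--Macaulay ring of dimension $d$ with canonical module $\omega$, and $I=(a_1,\ldots,a_n)$ is a proper ideal of grade $g$. The generators need not be minimal. We set $\delta=d-g=\dim R/I$. The functor $M^\dagger=\Hom_R(M,\omega)$ is an exact duality on maximal Cohen--Macaulay modules. It interchanges $R$ and $\omega$ and commutes with reduction modulo a regular element \cite[3.3.3 and 3.3.10]{BH}.

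Homological degree $i$ means cohomological degree $-i$, the shift $[1]$ raises homological degrees by one, and $\simeq$ denotes isomorphism in the derived category. Local cohomology and Ext of a bounded complex $X$ are taken in the sense of hypercohomology, and $\depth X=\inf\{b: H^b_\m(X)\neq 0\}$. Suppose $X$ has finitely generated homology. Local duality says that $H^b_\m(X)=0$ if and only if $\Ext^{d-b}_R(X,\omega)=0$. Truncating $X$ shows that
\begin{equation}\label{fl}
H^{-p}_\m(X)\cong H_p(X)\quad\mbox{if $H_q(X)$ has finite length for all $q\geq p$.}
\end{equation}
If this hypothesis holds for $p=1$ and $H_q(X)=0$ for $q<0$, the same truncation gives $H^b_\m(X)\cong H^b_\m(H_0(X))$ for $b\geq 0$.

Let $L$ be any $R$-module and let $K_i(L)=\bigwedge^iR^n\otimes L$ be the terms of the Koszul complex of $a_1,\ldots,a_n$, with differential $\partial$. Write $Z_i(L)$ for the cycles, $H_i(I;L)$ for the homology, and $C_i(L)=K_i(L)/\partial K_{i+1}(L)$. The non-zero modules $H_i(I;R)$ have dimension $\delta$, so $I$ is strongly Cohen--Macaulay exactly when all $H_i(I;R)$ have depth at least $\delta$. This property localizes and does not depend on the generators.

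Let $S=R[T_1,\ldots,T_n]$ and let $\cK(L)$ be the Koszul complex of $T_1,\ldots,T_n$ on $L\otimes S$, with terms $K_i(L)\otimes S(-i)$. Its differential anticommutes with $\partial$. Hence it has a subcomplex $\cZ(L)$ with terms $Z_i(L)\otimes S(-i)$, which is the approximation complex of \cite{HSV}, and a quotient $\cC(L)$ with terms $C_i(L)\otimes S(-i)$. For a complex of graded $S$-modules, a subscript $j$ denotes the strand of degree $j$. The substitution $T_i\mapsto a_i$ augments $\cZ_j(L)$ to a complex
\[
\cP_j(L):\quad 0\to Z_j(L)\otimes S_0\to\cdots\to Z_1(L)\otimes S_{j-1}\to L\otimes S_j\to L\to 0,
\]
with $L$ in degree zero. Thus $\cP_0(L)$ is exact, and
\[
H_0(\cP_j(L))=L/I^jL,\qquad H_1(\cP_j(R))=\ker({\rm Sym}_j(I)\to I^j).
\]

The first lemma collects the formal properties of these complexes. They are variations on standard facts; in particular, for Gorenstein rings part ({\it g}) is the duality argument of \cite{Hinv} that is used in \cite{CP} (see also \cite[Section 2]{MRS}).

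\begin{Lemma}\label{properties}
Let $L$ be an $R$-module and let $j\geq 1$.
\begin{itemize}
\item[$(a)$] Up to $\simeq$, the complex $\cP_j(L)$ does not depend on the generators of $I$. It is exact at every prime not containing $I$.
\item[$(b)$] $\cP_1(L)\simeq \cC_0(L)$, and for $j\geq2$ there is an exact triangle $L\to\cP_j(L)\to\cC_{j-1}(L)$. In particular $H_p(\cP_j(L))=0$ for $p\geq j$.
\item[$(c)$] If $a_1$ is regular on $L$, there is an exact triangle $\cP_{j-1}(L)\to\cP_j(L)\to\overline{\cP}_j(L/a_1L)$, where the bar refers to the elements $a_2,\ldots,a_n$ of $R/(a_1)$.
\end{itemize}
Let further $M$ be a maximal Cohen--Macaulay module and let $h\geq 0$.
\begin{itemize}
\item[$(d)$] $H^b_\m(\cP_j(M))\cong H^b_\m(\cC_{j-1}(M))$ for $b\leq d-j$.
\item[$(e)$] These three conditions are equivalent: $\depth H_i(I;M)\geq\delta$ for all $i<h$; $\depth C_i(M)\geq\delta$ for all $i<h$; $\depth\cP_i(M)\geq\delta-i+1$ for $1\leq i\leq h$.
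\item[$(f)$] If $\depth C_i(M)\geq d$, then $\depth C_{n-1-i}(M^\dagger)\geq d$.
\item[$(g)$] If $2h\geq n-g$ and the conditions in $(e)$ hold for $M=R$ and $M=\omega$, then $I$ is strongly Cohen--Macaulay.
\end{itemize}
\end{Lemma}

\begin{proof}
({\it a}) Over a local ring, every generating sequence comes from a minimal one by appending zeros and changing basis. A change of basis gives an isomorphic complex. Appending a zero tensors $\cZ(L)$ with the Koszul complex of $T_{n+1}$ on $R[T_{n+1}]$, which is an $R$-free resolution of $R$. For the unit ideal, generated by $1$, the complex $\cP_j(L)$ is the identity map of $L$.

({\it b}) The case $j=1$ is clear. For $j\geq2$ the two middle complexes in the exact sequence
\[
0\to\cZ_j(L)\to\cK_j(L)\stackrel{\partial}{\longrightarrow}\cK_{j-1}(L)[1]\to\cC_{j-1}(L)[1]\to0
\]
are exact. So $\cC_{j-1}(L)\simeq\cZ_j(L)[1]=\cP_j(L)/L$.

({\it c}) Multiplication by $T_1$ on $\cZ(L)$ and by $a_1$ on $L$ embeds $\cP_{j-1}(L)$ in $\cP_j(L)$. Let $K'$ be the Koszul complex of $a_2,\ldots,a_n$ on $L$, and let $e_1$ be the first basis vector of $R^n$. For $v\in K'_i$ and $u\in K'_{i-1}$, the element $v-e_1\wedge u$ is a cycle if and only if $\partial v=a_1u$. Sending it to the class of $v$ gives an exact sequence
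\[
0\to K'_i\stackrel{\sigma}{\longrightarrow} Z_i(L)\to\overline{Z}_i(L/a_1L)\to0,\qquad \sigma(w)=\partial(e_1\wedge w).
\]
Modulo $T_1$, both maps commute with the differential of $\cK$. Hence $\cP_j(L)/\cP_{j-1}(L)$ maps onto $\overline{\cP}_j(L/a_1L)$. The kernel is the degree $j$ strand of the Koszul complex of $T_2,\ldots,T_n$ on $L[T_2,\ldots,T_n]$, which is exact.

({\it d}) This follows from ({\it b}), since $H^b_\m(M)=H^{b+1}_\m(M)=0$ for $b\leq d-2$.

({\it e}) We use induction on $h$ and omit $M$ from the notation. Assume the three conditions hold for $h-1$. The module $\partial K_{h-1}=\ker(K_{h-2}\to C_{h-2})$ has depth at least $\delta$. Thus the sequence $0\to H_{h-1}\to C_{h-1}\to\partial K_{h-1}\to0$ gives $H^b_\m(H_{h-1})\cong H^b_\m(C_{h-1})$ for $b<\delta$. Next, the terms of $\cC_{h-1}$ in homological degrees at most $h-2$ form a subcomplex of depth at least $\delta-h+2$, with quotient $C_{h-1}[h-1]$. Together with ({\it d}), this gives $H^b_\m(\cP_h)\cong H^{b+h-1}_\m(C_{h-1})$ for $b\leq\delta-h$.

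({\it f}) All modules in the exact sequence $0\to Z_{i+1}(M)\to K_{i+1}(M)\to K_i(M)\to C_i(M)\to0$ have depth at least $d$, so its dual is exact. By the self-duality of the Koszul complex, $C_{n-1-i}(M^\dagger)\cong Z_{i+1}(M)^\dagger$.

({\it g}) After a change of basis, $a_1,\ldots,a_g$ is a regular sequence. Factoring it out and deleting it from the generators preserves the Koszul homology, so we may assume $g=0$. Then $\depth C_i(R)\geq d$ for $i<h$ by hypothesis, for $n-h\leq i<n$ by ({\it f}) applied to $\omega$, and trivially for $i\geq n$. This covers all $i$, and ({\it e}) applies.
\end{proof}

The next lemma spreads vanishing from one diagonal $b+j=e$ to all the diagonals below it. It is a form of the Castelnuovo--Mumford regularity argument, as it appears in the theory of Tate resolutions \cite{EFS}.

\begin{Lemma}\label{spread}
$(a)$ Let $\cN$ be a bounded complex of graded $S$-modules, and suppose that the Koszul complex of $T_1,\ldots,T_n$ on $\cN$ is exact in internal degree $j+n$. If $H^b(\cN_j)\neq0$, then $H^{b-r}(\cN_{j+r+1})\neq0$ for some $r\geq0$.

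$(b)$ Let $M$ be a maximal Cohen--Macaulay module, and let $u$ and $e\leq\delta$ be integers. If $H^b_\m(\cP_j(M))=0$ for all $j\geq1$ and $b\leq u$ with $b+j=e$, then the same holds for all $j\geq1$ and $b\leq u$ with $b+j\leq e$.
\end{Lemma}

\begin{proof}
({\it a}) By hypothesis, $\cN_j$ is quasi-isomorphic to the total complex of $\cN_{j+1}^{\oplus n}\to\cdots\to\cN_{j+n}$. So $H^b(\cN_j)$ is filtered by subquotients of direct sums of the modules $H^{b-r}(\cN_{j+r+1})$ with $0\leq r<n$.

({\it b}) Let $\cN$ be the tensor product of $\cZ(M)$ with the \v Cech complex on generators of $\m$. Its terms are sums of modules $L\otimes S(-i)$ with $i\leq n$, so ({\it a}) applies to every $j\geq1$. If $j\geq 1$ and $b+j<\delta$, then $b\leq d-2$, and in cohomological degrees $b'\leq d-2$ we have $H^{b'}_\m(\cP_{j'}(M))\cong H^{b'+1}(\cN_{j'})$ for all $j'\geq 1$. Thus a non-zero module $H^b_\m(\cP_j(M))$ with $b+j<e$ produces another one on the next diagonal, with no increase in $b$. Repeating this, we reach the diagonal $e$.
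\end{proof}

The heart of the paper is Lemma~\ref{key}, which shows that vanishing at one end of the diagonal $b+j=\delta$ forces vanishing at the other end. Taking local cohomology of an approximation complex with respect to the variables $T_i$ is an idea from \cite{Ha,HN}, and it was combined with a duality for Koszul cycles in \cite{CNT}. Injective resolutions of $\omega$ are applied to Koszul duality in \cite{MRS}.

\begin{Lemma}\label{key}
Let $M$ be a maximal Cohen--Macaulay module and let $k\geq0$. If $\Ext_R^{g+j}(\cP_j(M),\omega)=0$ for $1\leq j\leq k$, then
\[
H^b_\m(\cP_j(M^\dagger))=0\quad\mbox{for all $j\geq1$ and $b\leq\min\{\delta-j,\ k-n+g\}$.}
\]
\end{Lemma}

\begin{proof}
By local duality, the hypothesis says that $H^{\delta-j}_\m(\cP_j(M))=0$ for $1\leq j\leq k$.

\smallskip
\noindent\underline{\it Reduction to grade zero}: If $g>0$, we may assume that $a_1$ is regular. Passing to $R/(a_1)$ and $a_2,\ldots,a_n$ changes neither $\delta$ nor $n-g$. Lemma~\ref{properties}({\it c}) gives exact sequences
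\begin{gather*}
H^{\delta-j}_\m(\cP_j(M))\to H^{\delta-j}_\m(\overline{\cP}_j(M/a_1M))\to H^{\delta-j+1}_\m(\cP_{j-1}(M)),\\
H^b_\m(\cP_{j-1}(M^\dagger))\to H^b_\m(\cP_j(M^\dagger))\to H^b_\m(\overline{\cP}_j(M^\dagger/a_1M^\dagger)).
\end{gather*}
By the first, the hypothesis descends to $R/(a_1)$. By the second and induction on $j$, the conclusion lifts back to $R$. So assume $g=0$ and $\delta=d$. If $n=0$, then $\cP_j(M^\dagger)=M^\dagger$ and the assertion is clear. Let $n\geq1$.

\smallskip
\noindent\underline{\it An auxiliary complex}: Let $E^0\to\cdots\to E^d$ be the minimal injective resolution of $\omega$, and let $E$ be the exact complex obtained by adding $E^{-1}=\omega$. Set $N^q=\Hom_R(M,E^q)$, so that $N^{-1}=M^\dagger$. The complex $N=\Hom_R(M,E)$ is exact because $M$ is maximal Cohen--Macaulay. Let $\cV$ be the total complex of
\[
\cZ(N^{-1})\to\cZ(N^0)\to\cdots\to\cZ(N^d),
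\]
with $Z_i(N^q)\otimes S(-i)$ in cohomological degree $q-i$. Let $\cN$ be the tensor product over $S$ of $\cV$ with the \v Cech complex $\bigoplus_i S_{T_i}\to\cdots\to S_{T_1\cdots T_n}$, placed in cohomological degrees $0,\ldots,n-1$. Some $T_i$ is invertible on each of these localizations. Hence the Koszul complex of $T_1^m,\ldots,T_n^m$ on $\cN$ is exact for every $m\geq1$.

The modules $L\otimes S$ have local cohomology with respect to $S_+$ only in degree $n$. Therefore there is an exact triangle
\[
\cV\to\cN\to \big(H^n_{S_+}(S)\otimes_S\cV\big)[1-n].
\]
Recall that $H^n_{S_+}(S)_{-n-t}=\Hom_R(S_t,R)$. Thus the third complex vanishes in positive internal degrees. The first is exact in the other degrees, since $\cV_0=N$ and $\cV_j=0$ for $j<0$.

The isomorphisms $\bigwedge^iR^n\cong\Hom_R(\bigwedge^{n-i}R^n,R)$ identify contraction by any linear form with its transpose, up to sign. They give $Z_i(N^q)\cong\Hom_R(C_{n-i}(M),E^q)$, and then
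\[
Z_i(N^q)\otimes H^n_{S_+}(S)_{-j-i}\cong\Hom_R\big(C_{n-i}(M)\otimes S_{j-(n-i)},E^q\big),
\]
compatibly with the differentials up to sign. It follows that
\begin{equation}\label{strands}
\cN_j\simeq\cV_j\ \mbox{ for $j\geq1$},\qquad \cN_{-j}\simeq\Hom_R(\cC_j(M),E)[1]\ \mbox{ for $j\geq0$}.
\end{equation}

\smallskip
\noindent\underline{\it Vanishing on one diagonal}: We claim that $H^b(\cN_{-b})=0$ for all $b\leq k-1$.

Let first $b=-j<0$. The functor $Z_i$ is left exact, so the complex $Z_i(N)$ has cohomology only in degrees $q\geq1$. Only the indices $i\leq j$ occur in $\cV_j$. Thus $\cV_j$ has cohomology only in degrees at least $1-j$, and $H^{-j}(\cN_j)=0$.

Let now $0\leq b\leq k-1$. The term $E^{-1}$ contributes to $\Hom_R(\cC_b(M),E)$ only in cohomological degrees at most $b-1$. So (\ref{strands}) gives $H^b(\cN_{-b})\cong\Ext_R^{b+1}(\cC_b(M),\omega)$. This module is zero, because $H^{d-b-1}_\m(\cC_b(M))\cong H^{d-b-1}_\m(\cP_{b+1}(M))=0$ by Lemma~\ref{properties}({\it d}) and the hypothesis.

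\smallskip
\noindent\underline{\it Vanishing in positive degrees}: By the claim and repeated use of Lemma~\ref{spread}({\it a}), we have $H^b(\cN_t)=0$ whenever $b\leq k-1$ and $b+t\leq0$. In particular this holds for all $b\leq k-1$ if $t\leq-k$.

Fix $j\geq1$ and let $m=j+k$. The Koszul complex of $T_1^m,\ldots,T_n^m$ on $\cN$ is exact, so $\cN_j$ is quasi-isomorphic to the total complex of $\cN_{j-nm}\to\cdots\to\cN_{j-m}^{\oplus n}$. Hence $H^b(\cN_j)$ is filtered by subquotients of direct sums of the modules $H^{b+r}(\cN_{j-(r+1)m})$ with $0\leq r\leq n-1$. These all vanish if $b\leq k-n$. By (\ref{strands}), $\cV_j$ has no cohomology in degrees at most $k-n$, and so
\begin{equation}\label{V}
H^b_\m(\cV_j)=0\quad\mbox{for $b\leq k-n$.}
\end{equation}

\smallskip
\noindent\underline{\it Conclusion}: Let $X$ be the total complex of $\cP_j(N^0)\to\cdots\to\cP_j(N^d)$. The cone of $\cP_j(M^\dagger)\to X$ contains the exact subcomplex $N$, with quotient $\cV_j[1]$. Thus there are exact sequences
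\[
H^b_\m(\cV_j)\to H^b_\m(\cP_j(M^\dagger))\to H^b_\m(X).
\]
For $0\leq q<d$, the terms of $\cP_j(N^q)$ are direct sums of modules over rings $R_\p$ with $\p\neq\m$, so they have no local cohomology. The terms of $\cP_j(N^d)$ are $\m$-torsion. Hence $H^b_\m(X)\cong H_{d-b}(\cP_j(N^d))$, which is zero for $b\leq d-j$ by Lemma~\ref{properties}({\it b}). Together with (\ref{V}), this proves the lemma.
\end{proof}

We obtain a criterion that needs no assumption on the local number of generators.

\begin{Theorem}\label{criterion}
Let $R$ be a local Cohen--Macaulay ring of dimension $d$ with canonical module $\omega$. For a proper ideal $I$ of grade $g$ generated by $n$ elements, the following are equivalent:
\begin{itemize}
\item[$(a)$] $I$ is strongly Cohen--Macaulay;
\item[$(b)$] $\depth\cP_j(M)\geq\dim R/I-j+1$ for $M\in\{R,\omega\}$ and all $j\geq1$;
\item[$(c)$] $\Ext^{g+j}_R(\cP_j(M),\omega)=0$ for $M\in\{R,\omega\}$ and $1\leq j\leq (n+d)/2-g$.
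\end{itemize}
\end{Theorem}

\begin{proof}
Assume ({\it a}). Lemma~\ref{properties}({\it e}) gives ({\it b}) for $M=R$. Then Lemma~\ref{key} applies to $R$ with every $k$, and gives ({\it b}) for $M=\omega$. Local duality shows that ({\it b}) implies ({\it c}).

Assume ({\it c}) and set $k=\lfloor(n+d)/2\rfloor-g$. Then $H^{\delta-j}_\m(\cP_j(R))=0$ for $1\leq j\leq k$. For $j\geq k+1$ we have $\delta-j\leq k-n+g$, because $2k+1\geq n+d-2g$. So the same vanishing holds for these $j$, by Lemma~\ref{key} applied to $\omega$. Lemma~\ref{spread}({\it b}), with $e=u=\delta$, now gives $\depth\cP_j(R)\geq\delta-j+1$ for all $j\geq 1$. By Lemma~\ref{properties}({\it e}), this is ({\it a}).
\end{proof}

To return to the powers we need the following acyclicity statement, which goes back to \cite{HSV}. We include a proof in the form required here.

\begin{Lemma}\label{acyclic}
Let $I$ be strongly Cohen--Macaulay and satisfy $G_s$. Let $M\in\{R,\omega\}$ and $j,p\geq1$. Then $H_p(\cP_j(M))$ vanishes at all primes of height less than $s$, and it is zero if $j-p\leq s-g$.
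\end{Lemma}

\begin{proof}
Let $\p$ be minimal in the support of $\bigoplus_{q\geq p}H_q(\cP_j(M))$. It suffices to show that $s\leq\dim R_\p<g+j-p$. By Lemma~\ref{properties}({\it a}) we have $I\subset\p$, and we may assume that $\p=\m$ and $n=\mu(I)$. The grade is still $g$, as $R/I$ is Cohen--Macaulay. Now (\ref{fl}) gives $\depth\cP_j(M)\leq-p$. By Theorem~\ref{criterion}({\it b}), it follows that $d<g+j-p$.

Next, $\depth C_i(M)\geq d-n+i$ for all $i$. For $i\leq n-g$ this follows from Theorem~\ref{criterion}({\it b}) and Lemma~\ref{properties}({\it e}). For larger $i$ it holds because $K_n(M)\to\cdots\to K_i(M)$ resolves $C_i(M)$. Hence $\depth\cP_j(M)\geq d-n$ by Lemma~\ref{properties}({\it b}). Thus $n>d$, and $G_s$ forces $d\geq s$.
\end{proof}

We first treat ideals satisfying $G_d$. Here the number of generators is arbitrary and no depth inequality is assumed.

\begin{Theorem}\label{Gd}
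Let $R$ be a local Cohen--Macaulay ring of dimension $d$ with canonical module $\omega$. For a proper ideal $I$ of grade $g$ that satisfies $G_d$ and is generated by $n$ elements, the following are equivalent:
\begin{itemize}
\item[$(a)$] $I$ is strongly Cohen--Macaulay;
\item[$(b)$] for $M\in\{R,\omega\}$ one has
\begin{align*}
\Ext^{g+j}_R(M/I^jM,\omega)&=0\quad\mbox{for $1\leq j\leq(n+d)/2-g$},\\
H_p(\cP_{d-g+p}(M))&=0\quad\mbox{for $1\leq p\leq(n-d)/2$}.
\end{align*}
\end{itemize}
\end{Theorem}

\begin{proof}
We use induction on $d$. We first check that either condition makes $I_\p$ strongly Cohen--Macaulay for all $\p\in V(I)$ with $\p\neq\m$. This is clear for ({\it a}), so assume ({\it b}). A minimal prime of $I$ has height $t\leq\min\{n,d\}$, and it lies in the support of $\Ext^t_R(R/I^j,\omega)$ for all $j\geq1$. If $t>g$, the choice $j=t-g$ contradicts ({\it b}). Hence $I_\p$ has grade $g$. It is generated by at most $\min\{n,\dim R_\p\}$ elements, so it inherits ({\it b}), the second line being empty. The induction hypothesis now applies to $I_\p$.

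By Lemma~\ref{acyclic}, under either condition the modules $H_p(\cP_j(M))$ have finite length for $p\geq1$. By (\ref{fl}) and the sentence following it,
\[
H^{\delta-j}_\m(\cP_j(M))\cong
\begin{cases}
H^{\delta-j}_\m(M/I^jM)&\mbox{if $j\leq\delta$},\\
H_{j-\delta}(\cP_j(M))&\mbox{if $j>\delta$}.
\end{cases}
\]
The Ext modules in ({\it b}) vanish automatically for $j>\delta$. So, by local duality, ({\it b}) is the same as condition ({\it c}) of Theorem~\ref{criterion}.
\end{proof}

We come to the main theorem. When $s$ is the analytic spread and $n=\mu(I)$, the integer $c$ below is the second analytic deviation.

\begin{Theorem}\label{main}
Let $R$ be a local Cohen--Macaulay ring with canonical module $\omega$. Let $I$ be a proper ideal of grade $g$ that satisfies $G_s$ for some $s\geq g+1$ and is generated by $n=s+c$ elements, where $c\leq s-g+2$. Set $k=s-g$ if $c\leq1$, and $k=s-g+1$ if $c\geq2$. The following are equivalent:
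\begin{itemize}
\item[$(a)$] $I$ is strongly Cohen--Macaulay;
\item[$(b)$] for $M\in\{R,\omega\}$ one has
\begin{itemize}
\item[{\rm (i)}] $\depth M/I^jM\geq\dim R/I-j+1$ for $1\leq j\leq\lceil(n-g)/2\rceil$,
\item[{\rm (ii)}] $\Ext^{g+j}_R(M/I^jM,\omega)=0$ for $1\leq j\leq k$,
\item[{\rm (iii)}] $H_p(\cP_{s-g+p}(M))=0$ for $1\leq p\leq\max\{c/2,\,c-2\}$.
\end{itemize}
\end{itemize}
\end{Theorem}

\begin{proof}
Set $h=\lceil(n-g)/2\rceil$. The bound on $c$ says that $h\leq s-g+1$. If ({\it a}) holds, Lemma~\ref{acyclic} gives (iii), and it shows that $\cP_j(M)\simeq M/I^jM$ for $j\leq s-g+1$. Then Theorem~\ref{criterion}({\it b}) gives (i) and (ii).

Assume ({\it b}). We may suppose $n>g$. Then $R/I$ is Cohen--Macaulay by (i), so $I$ has grade $g$ locally at every prime containing it. By (ii) and Theorem~\ref{Gd}, the ideal $I$ is strongly Cohen--Macaulay at all such primes of height less than $s$. Lemma~\ref{acyclic} then shows that the modules $H_p(\cP_j(M))$ with $p\geq1$ have codimension at least $s$.

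We deduce that
\begin{equation}\label{hyper}
\Ext^{g+j}_R(\cP_j(M),\omega)=0\quad\mbox{for $M\in\{R,\omega\}$ and $1\leq j\leq k$.}
\end{equation}
Indeed, this module is filtered by subquotients of the modules $\Ext_R^{g+j-p}(H_p(\cP_j(M)),\omega)$. The one with $p=0$ vanishes by (ii). Those with $p\geq1$ and $g+j-p<s$ vanish by the bound on the codimension. The only remaining case is $c\geq2$, $j=s-g+1$, $p=1$, and it is covered by (iii).

We claim that $H_p(\cP_j(M))=0$ for all $j,p\geq1$ with $j-p\leq s-g$. If not, localize at a prime that is minimal in the union of the supports of these modules, keeping the generators $a_1,\ldots,a_n$. This prime contains $I$, and conditions (iii) and (\ref{hyper}) are preserved. Now $d\geq s$, and (\ref{fl}) gives
\[
H_p(\cP_j(M))\cong H^{-p}_\m(\cP_j(M))
\]
throughout the range of the claim. Consider the pairs with $j-p=s-g$; they satisfy $-p\leq\delta-j$. By (\ref{hyper}), Lemma~\ref{key} applies to $M^\dagger$, and shows that the displayed module is zero for $p\geq n-g-k$. This covers all $p\geq1$ if $c\leq1$, and all $p\geq c-1$ if $c\geq2$. The other values of $p$ are covered by (iii). Lemma~\ref{spread}({\it b}), with $e=s-g$ and $u=-1$, extends the vanishing to all pairs with $j-p\leq s-g$. This contradicts the choice of the prime and proves the claim.

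Over the original ring we therefore have $\cP_j(M)\simeq M/I^jM$ for $j\leq s-g+1$, and in particular for $j\leq h$. By (i), the conditions of Lemma~\ref{properties}({\it e}) hold for $R$ and for $\omega$. Lemma~\ref{properties}({\it g}) completes the proof.
\end{proof}

For Gorenstein rings and $c\leq3$, the complexes $\cP_j$ disappear from the statement.

\begin{Corollary}\label{gor}
Let $R$ be a local Gorenstein ring. Let $I$ be an ideal of grade $g$ and analytic spread $\ell\geq g+1$ that satisfies $G_\ell$. Set $n=\mu(I)$ and $h=\lceil(n-g)/2\rceil$.
\begin{itemize}
\item[$(a)$] If $n\leq\ell+1$, then $I$ is strongly Cohen--Macaulay if and only if {\rm(\ref{depth})} holds for $1\leq j\leq h$ and {\rm(\ref{ext})} holds for $1\leq j\leq\ell-g$.
\item[$(b)$] If $n=\ell+2$ or $n=\ell+3$, then $I$ is strongly Cohen--Macaulay if and only if {\rm(\ref{depth})} holds for $1\leq j\leq h$, {\rm(\ref{ext})} holds for $1\leq j\leq\ell-g+1$, and the natural map ${\rm Sym}_{\ell-g+1}(I)\to I^{\ell-g+1}$ is an isomorphism.
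\end{itemize}
If $\ell=\dim R$, condition {\rm(\ref{depth})} can be omitted in both parts.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{main} with $s=\ell$, noting that $c\leq3\leq\ell-g+2$. For the last assertion apply Theorem~\ref{Gd}.
\end{proof}

Part ({\it a}) contains \cite[2.4]{CP}, because there $h\leq\ell-g$ and (\ref{depth}) implies (\ref{ext}). The hypothesis $G_\ell$ of that theorem can be weakened as well.

\begin{Remark}
When $c=2$, the proof of Theorem~\ref{main} needs (iii) only at primes of height $s$, in order to obtain (\ref{hyper}). At such a prime $\p$ with $\mu(I_\p)\leq s+1$, condition (iii) follows from (i) and (ii), by Theorem~\ref{Gd} and Lemma~\ref{acyclic}. Now let $n=\ell+1$ and $\ell\geq g+2$, and take $s=\ell-1$. We see that the equivalence in Corollary~\ref{gor}({\it a}) holds as soon as $I$ satisfies $G_{\ell-1}$ and $\mu(I_\p)\leq\ell$ for all primes $\p$ of height $\ell-1$.
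\end{Remark}

We do not know whether the range in Theorem~\ref{main}(iii) can be cut to $p\leq c/2$ when $s<d$ and $c\geq5$. The examples below show that several other features of the results cannot be improved. The ring $B$ in ({\it a}) is an amalgamated duplication in the sense of \cite{DF}.

\begin{Example}
({\it a}) {\it The conditions on $\omega$ are needed.} Fix $q\geq1$ and $n\geq q+1$. Let $P=\Bbbk[x_1,\ldots,x_n]$, where $\Bbbk$ is a field, and let
\[
{\mathfrak a}=(x_ix_j,\ x_i^2-x_j^2\ :\ 1\leq i<j\leq q+1).
\]
This is a Gorenstein ideal of height $q+1$ with $h$-vector $(1,q+1,1)$. By the symmetry of its resolution, $\Tor^P_p({\mathfrak a},\Bbbk)_{p+3}\neq0$ if and only if $p=q$. Each of $P_0,\ldots,P_4$ embeds in the finite algebra $W=P/((x_1-1)+(x_2,\ldots,x_n)^5)$. Set
\[
A=\Bbbk\oplus{\mathfrak a}_2z\oplus Wz^2\oplus Wz^3\oplus\cdots\subset W[z],\qquad J=(x_1z^2,\ldots,x_nz^2)A,
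\]
and $B=\{(\alpha,\beta)\in A\times A:\alpha-\beta\in J\}$. Both $A$ and $B$ are finite and free over $\Bbbk[z^2]$, hence Cohen--Macaulay of dimension one. We localize them at their homogeneous maximal ideals without changing notation.

The elements $a_i=(x_iz^2,0)$ minimally generate the $B$-ideal ${\mathfrak b}=J\times0$, and $B/{\mathfrak b}\cong A$. The ideal ${\mathfrak b}$ is not nilpotent, and it is killed by $(0,z^2)$, which is regular on $B/{\mathfrak b}$. So it has $g=0$ and $\ell=1$, and it satisfies $G_1$. Consider the complex
\[
\textstyle\bigwedge^{p+1}\Bbbk^n\otimes A\to\bigwedge^p\Bbbk^n\otimes J\to\bigwedge^{p-1}\Bbbk^n\otimes J^2.
\]
Before localization it splits into strands, one for each component $A_m$. The strand for $m=0$ is part of the Koszul complex of the variables on $P$, and is exact. The strands for $m\geq2$ are exact because $x_1=1$ in $W$. The strand for $m=1$ has homology $\Tor^P_p({\mathfrak a},\Bbbk)_{p+3}$. The cokernel of the first map is the submodule ${\mathfrak b}C_p(B)$ of $C_p(B)$. Since $C_p(B)/{\mathfrak b}C_p(B)$ and $J^2$ have positive depth, we get
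\[
H^0_\m(C_p(B))\cong\Tor^P_p({\mathfrak a},\Bbbk)_{p+3}.
\]
Thus $C_p(B)$ has depth zero exactly for $p=q$, and ${\mathfrak b}$ is not strongly Cohen--Macaulay by Lemma~\ref{properties}({\it e}). For $q=1$ and $n=2$, the ideal ${\mathfrak b}$ has second analytic deviation one and satisfies (\ref{depth}) for all $j$. So \cite[2.4]{CP} does not hold verbatim in Cohen--Macaulay rings.

\medskip
({\it b}) {\it The upper bounds in Theorems~\ref{criterion} and \ref{Gd} are sharp.} Take $n=2q+1$ in ({\it a}). Let $R=B\ltimes\omega_B$, which is Gorenstein \cite[3.3.6]{BH}, and let $I={\mathfrak b}R$. Again $g=0$, $\ell=d=1$, $\mu(I)=n$, and $G_1$ holds. We have $C_p(R)=C_p(B)\oplus C_p(\omega_B)$. For $p<q$ this module has positive depth, by Lemma~\ref{properties}({\it f}) applied to $C_{n-1-p}(B)$. For $p=q$ it has depth zero. So $I$ is not strongly Cohen--Macaulay, although $\depth\cP_j(R)\geq2-j$ for $1\leq j\leq q$.

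In particular $R/I$ is Cohen--Macaulay, and $H_p(\cP_{p+1}(R))=0$ for $1\leq p<q$ by (\ref{fl}). Hence Theorem~\ref{criterion}({\it c}) fails only for the last index $j=q+1$, and Theorem~\ref{Gd}({\it b}) fails only for the last index $p=q$. For $q=2$ we get an ideal with $n=\ell+4$ that satisfies (\ref{depth}) and (\ref{ext}) for all $j$ and has ${\rm Sym}_{\ell-g+1}(I)\cong I^{\ell-g+1}$. Therefore Corollary~\ref{gor}({\it b}) does not extend to second analytic deviation four.

\medskip
({\it c}) {\it Conditions {\rm(ii)} and {\rm(iii)} are needed.} This is shown by the two examples in \cite[2.5]{CP}, neither of which is strongly Cohen--Macaulay. The first has $g=3$, $\ell=d=4$ and $n=6$. It meets all the conditions of Corollary~\ref{gor}({\it b}) except the one on ${\rm Sym}_2(I)$. The second, due to M. Johnson, has $d=15$, $g=5$, $\ell=9$ and $n=10$, with $R/I^j$ Cohen--Macaulay for $j\leq3$ and $\depth R/I^4=6$. It meets all the conditions of Corollary~\ref{gor}({\it a}) except the vanishing of $\Ext^9_R(R/I^4,R)$.
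\end{Example}

\end{document}
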